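\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Induced orthogonal polynomials and extended Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the orthogonal polynomial of degree $n+1$ for the Christoffel transform $p_n^2w$ of a weight $w$ on $(-1,1)$, where $p_n$ is the $n$-th orthogonal polynomial of $w$. Bellen proposed adding its zeros to the Gauss nodes in Lagrange interpolation. Gautschi conjectured that Bellen's criterion for mean convergence of this process holds for a range of Jacobi weights.

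We show that the two sets of zeros interlace for every $n$ whenever $w(x)/\sqrt{1-x^2}$ continues analytically to the plane cut along $(-\infty,-1]$ and $[1,\infty)$, with no zeros and with argument bounded by $\pi$. Under any smaller bound, the extended interpolation converges in the mean for every continuous function. This covers the Legendre weight.

For Jacobi weights we find the exact ranges. Interlacing holds for all $n$ if and only if $-\frac12\le\alpha,\beta\le\frac32$, and Bellen's criterion holds if and only if $-\frac12<\alpha,\beta\le\frac32$. Thus Gautschi's conjecture is true up to $\frac32$ and false beyond it.
\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be a positive integrable weight on $(-1,1)$, and write $\|\cdot\|_w$ for the norm of $L^2(w\dd x)$. Let $p_n$ be the orthonormal polynomial of degree $n$, with zeros $x_1>\dots>x_n$, and let $L_nf$ be the Lagrange interpolant of $f$ at these zeros. By the theorem of Erd\H{o}s and Tur\'an~\cite{ET}, $\|f-L_nf\|_w\to0$ for every $f\in C[-1,1]$.

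To refine $L_nf$ while keeping the $n$ function values already computed, one adds $n+1$ new nodes. Bellen~\cite{Bel} proposed in 1981 to obtain them from the Christoffel transform
\begin{equation}\label{eq:muhat}
\dd\wh\mu_n(x)=p_n(x)^2w(x)\dd x .
\end{equation}
Let $\wh p_{n+1}$ be the orthonormal polynomial of degree $n+1$ for $\wh\mu_n$, called an induced polynomial in~\cite{GL}, and let $y_0>\dots>y_n$ be its zeros. The extended interpolant $\wh L_nf$ is the polynomial of degree at most $2n$ that agrees with $f$ at all $x_k$ and $y_j$.

Two questions arise. The first is whether the $2n+1$ nodes are distinct and, better, whether they interlace:
\begin{equation}\label{eq:interlace}
1>y_0>x_1>y_1>\dots>x_n>y_n>-1 .
\end{equation}
The second is whether the Erd\H{o}s--Tur\'an theorem survives:
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\|f-\wh L_nf\|_w=0\qquad\text{for all } f\in C[-1,1].
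\end{equation}
Bellen's criterion for~\eqref{eq:mean} is the boundedness of
\begin{equation}\label{eq:M}
M_n=\max_{0\le j\le n}\frac1{p_n(y_j)^2}.
\end{equation}

For the Chebyshev weight of the second kind all three properties hold trivially, since the extended nodes are again Gauss nodes. Gautschi~\cite{Gau} showed that the criterion and~\eqref{eq:mean} both fail for the other three Chebyshev weights. On the basis of extensive computations he conjectured that the criterion holds for the Jacobi weights $(1-x)^\alpha(1+x)^\beta$ with parameters ranging from $0$ to about $1.6$; see also the survey~\cite{GauActa}. To our knowledge this has remained open even for the Legendre weight. Much more is known for other choices of the added nodes, see, e.g.,~\cite{CMO,EM}. The difficulty with~\eqref{eq:muhat} is that the factor $p_n^2$ changes with $n$, vanishes inside the support, and oscillates on the same scale as $\wh p_{n+1}$.

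\medskip

Our method is to combine the functions of the second kind of $w$ and of $\wh\mu_n$ so that this oscillation cancels exactly (Section~\ref{ss:phase}). This produces an analytic function whose argument on $(-1,1)$ measures the offset between the zeros of $p_n$ and of $\wh p_{n+1}$. On the rest of the real line the argument is controlled by the positivity of the two measures, and the Poisson formula carries this control back to $(-1,1)$. The use of the function of the second kind to prove interlacing goes back to Szeg\H{o}'s work~\cite{Sz35} on Stieltjes polynomials, which belong to the signed weight $p_nw$.

In Sections~\ref{ss:interlacing} and~\ref{ss:mean} we treat weights for which $\sqrt{1-x^2}/w(x)$ continues analytically and without zeros to
\[
\Omega=\C\setminus\big((-\infty,-1]\cup[1,\infty)\big),
\]
with argument at most $\pi\kappa$ in absolute value. We prove~\eqref{eq:interlace} for every $n$ if $\kappa\le1$, and~\eqref{eq:mean}, with the rate of best uniform approximation, if $\kappa<1$. Both restrictions on $\kappa$ are sharp.

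In Sections~\ref{ss:jacobi}--\ref{ss:nec} we settle Gautschi's conjecture. For Jacobi weights, \eqref{eq:interlace} holds for all $n$ exactly when $\alpha,\beta\in[-\frac12,\frac32]$, and $M_n$ is bounded exactly when $\alpha,\beta\in(-\frac12,\frac32]$. The latter is also the exact range for~\eqref{eq:mean}, with one possible exception: we do not decide~\eqref{eq:mean} when one parameter is below $-\frac12$ and the other is at least $\frac32$. That region lies outside the conjecture and contains no Gegenbauer weight.

\section{Preliminaries}

\subsection{Extended interpolation}
\hfill\\

Throughout, $n\ge1$, $N=n+1$, and orthonormal polynomials have positive leading coefficients. When $n$ is fixed we write $p,\wh p,\wh\mu$ for $p_n,\wh p_{n+1},\wh\mu_n$. Put
\[
x_k=\cos\theta_k,\qquad y_j=\cos\wh\theta_j,\qquad W(\theta)=w(\cos\theta)|\sin\theta|,
\]
with $\theta_k,\wh\theta_j\in(0,\pi)$. Let $\lambda_k$ and $\wh\lambda_j$ be the Gauss weights of $w$ at $x_k$ and of $\wh\mu$ at $y_j$. The constants implied by $\lesssim$ and $\asymp$ depend only on $w$.

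Since $\wh\mu$ is a probability measure,
\begin{equation}\label{eq:Lambda}
\Lambda_n:=\sum_{j=0}^n\frac{\wh\lambda_j}{p(y_j)^2}\le M_n .
\end{equation}
Let $\|\wh L_n\|$ be the norm of $\wh L_n$ from real $C[-1,1]$ to $L^2(w\dd x)$. If $p$ and $\wh p$ have a common zero, we set $\Lambda_n=M_n=\|\wh L_n\|=\infty$.

\begin{lem}\label{lem:norm}
If $p$ and $\wh p$ have no common zeros, then $\|\wh L_n\|^2\ge\Lambda_n$ and
\begin{equation}\label{eq:norm}
\|\wh L_nf-L_nf\|_w^2=\sum_{j=0}^n\frac{\wh\lambda_j}{p(y_j)^2}\big(f(y_j)-L_nf(y_j)\big)^2 .
\end{equation}
\end{lem}
\begin{proof}
We have $\wh L_nf-L_nf=pr$ with $\deg r\le n$, and the Gauss rule for $\wh\mu$ is exact for $r^2$. This is~\eqref{eq:norm}. For the lower bound take $\|f\|_\infty=1$ with $f(x_k)=0$ and $f(y_j)=1$.
\end{proof}

The Gauss rule for $w$ gives $\|L_nf\|_w\lesssim\|f\|_\infty$. Hence, if~\eqref{eq:norm} is $\lesssim\|f\|_\infty^2$, then $\|\wh L_n\|\lesssim1$ and
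\begin{equation}\label{eq:rate}
\|f-\wh L_nf\|_w\lesssim\min_{\deg r\le2n}\|f-r\|_\infty ,
\end{equation}
which implies~\eqref{eq:mean}. If instead $\|\wh L_n\|\to\infty$, then~\eqref{eq:mean} fails by the uniform boundedness principle.

\subsection{Functions of the second kind}
\hfill\\

Let $\D$ be the unit disc and $\HH$ the upper half-plane. We use the variable $z$, with
\[
x=\tfrac12(z^{-1}+z),\qquad s=\tfrac12(z^{-1}-z),
\]
and regard functions of $x$ as functions of $z$. For $z\in\D$,
\begin{equation}\label{eq:kernel}
\frac{s}{x-\cos\theta}=\frac12\left(\frac{e^{i\theta}+z}{e^{i\theta}-z}+\frac{e^{-i\theta}+z}{e^{-i\theta}-z}\right)=\sum_{k\in\mathbb Z}z^{|k|}e^{ik\theta}.
\end{equation}
So for any probability measure $\sigma$ on $[-1,1]$, the function $g_\sigma(z)=s\int(x-y)^{-1}\dd\sigma(y)$ has positive real part in $\D$ and $g_\sigma(0)=1$. Every analytic $g$ with these two properties satisfies
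\begin{equation}\label{eq:cara}
\frac{1-|z|}{1+|z|}\le|g(z)|\le\frac{1+|z|}{1-|z|}.
\end{equation}

Define
\[
Q=\int\frac{p(y)w(y)\dd y}{x-y},\qquad
\wh Q=\int\frac{\wh p(y)\dd\wh\mu(y)}{x-y},\qquad
S=\int\frac{\wh p(x)-\wh p(y)}{x-y}\dd\wh\mu(y).
\]
Orthogonality gives the standard identities
\begin{equation}\label{eq:second}
spQ=g_{\wh\mu},\qquad s\wh p\,\wh Q=g_{\wh p^2\wh\mu},\qquad S=\wh p\,pQ-\wh Q,\qquad \frac{S}{\wh p}=\sum_{j=0}^n\frac{\wh\lambda_j}{x-y_j}.
\end{equation}
In particular, $S$ has degree $n$ and positive leading coefficient, and its zeros lie strictly between the $y_j$. We will mostly use the rescaled functions
\begin{equation}\label{eq:rescaled}
P=z^np,\qquad B=z^N\wh p,\qquad q=z^{-N}Q=\frac{2g_{\wh\mu}}{(1-z^2)P},\qquad X=2\pi z^{-N}s\wh Q=\frac{2\pi g_{\wh p^2\wh\mu}}{B}.
\end{equation}
Here $P$, $B$ and $z^nS$ are polynomials in $z$ that are positive on $[-1,1]$ and have all their zeros on the unit circle. The functions $q$ and $X$ are analytic in $\D$ and positive on $(-1,1)$.

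\subsection{Weights analytic in the cut plane}
\hfill\\

From now on we assume that
\[
h(x)=\frac{\sqrt{1-x^2}}{w(x)}
\]
continues to a zero-free analytic function in $\Omega$. We take $\arg h=0$ on $(-1,1)$.

\begin{defn}
We write $w\in\mathcal W_\kappa$ if $|\arg h|\le\pi\kappa$ in $\Omega$.
\end{defn}

For the Jacobi weight $w=(1-x)^\alpha(1+x)^\beta$, with $\alpha,\beta>-1$, we have
\begin{equation}\label{eq:ab}
h=(1-x)^a(1+x)^b,\qquad a=\tfrac12-\alpha,\qquad b=\tfrac12-\beta .
\end{equation}
Since $|\arg(1-x)|+|\arg(1+x)|\le\pi$, this weight lies in $\mathcal W_\kappa$ with $\kappa=\max(|a|,|b|)$. Multiplying a weight by $|x-c|^\gamma$, with $c$ real and $|c|>1$, increases $\kappa$ by at most $|\gamma|$.

The map $z\mapsto x$ takes $\HH$ conformally onto $\Omega$, and the semicircle $\Gamma=\{e^{i\theta}:0<\theta<\pi\}$ onto $(-1,1)$. For $f$ analytic in $\HH$ put $f^*(z)=\overline{f(1/\bar z)}$, so that $f^*=\bar f$ on $\Gamma$. The functions $p,\wh p,w,h$ are fixed by $*$, while $s^*=-s$ and $hw=is$. By the Sokhotski--Plemelj formula, $\im Q=\pi pw$ on $\Gamma$, and similarly for $\wh Q$. Reflection in $\Gamma$ therefore continues $Q$ and $\wh Q$ from $\D\cap\HH$ to $\HH$, with
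\begin{equation}\label{eq:jump}
Q-Q^*=2\pi i\,pw,\qquad \wh Q-\wh Q^*=2\pi i\,\wh p\,p^2w .
\end{equation}

We need two facts about $\HH$. First, by the Schwarz--Pick lemma, a zero-free analytic $f$ with $|\arg f|\le\pi\kappa$ satisfies
\begin{equation}\label{eq:pick}
\left|\frac{f'(z)}{f(z)}\right|\le\frac{2\kappa}{\im z}.
\end{equation}
Second, harmonic measure at a point of $\Gamma$ is invariant under $t\mapsto1/t$. So for a bounded harmonic function $H$,
\begin{equation}\label{eq:poisson}
H(e^{i\theta})=\int_{-1}^1\big(H(t)+H(1/t)\big)K_\theta(t)\dd t,\qquad K_\theta(t)=\frac1\pi\frac{\sin\theta}{1-2t\cos\theta+t^2},
\end{equation}
where
\begin{equation}\label{eq:mass}
\int_0^1K_\theta(t)\dd t=\frac{\pi-\theta}{2\pi},\qquad\int_{-1}^0K_\theta(t)\dd t=\frac{\theta}{2\pi}.
\end{equation}

\subsection{Standard estimates}
\hfill\\

\begin{lem}\label{lem:MZ}
Let $w\in\mathcal W_1$. Suppose that the points $\tau_j\in(0,\pi)$ satisfy $\sin\tau_j\gtrsim1/N$, that every interval of length $1/N$ contains $\lesssim1$ of them, and that $|\xi_j-\tau_j|\lesssim1/N$. Then every trigonometric polynomial $T$ of degree at most $N$ satisfies
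\[
\int_{-\pi}^\pi|T'|^2W\lesssim N^2\int_{-\pi}^\pi|T|^2W,\qquad
\frac1N\sum_jW(\tau_j)|T(\xi_j)|^2\lesssim\int_{-\pi}^\pi|T|^2W .
\]
\end{lem}
\begin{proof}
Since $W=\sin^2\theta/h$, \eqref{eq:pick} gives $-2\tan\frac\theta2\le(\log W)'\le2\cot\frac\theta2$ on $(0,\pi)$. Thus $W(\theta)\lesssim W(\theta')\lesssim(\theta'/\theta)^4W(\theta)$ for $0<\theta\le\theta'\le\pi/2$, and similarly near $\pi$. So $W$ is a doubling weight.

For doubling weights, the first inequality and the equivalence $\int|T|^2W\asymp\int|T|^2W_N$, where $W_N(\theta)=N\int_{\theta-1/N}^{\theta+1/N}W$, are due to Mastroianni and Totik~\cite[Thms 3.1 and 4.1]{MT}. On $I_j=[\xi_j-1/N,\xi_j+1/N]$ we have $W(\tau_j)\lesssim W_N$, and
\[
|T(\xi_j)|^2\lesssim N\int_{I_j}|T|^2+\frac1N\int_{I_j}|T'|^2 .
\]
The $I_j$ have bounded overlap, so summing over $j$ gives the second inequality.
\end{proof}

For Jacobi weights we also use the following classical facts, see~\cite[Thm 12.1.2]{Sz} and~\cite[Sect.~4.2 and 9]{Nev}. As $n\to\infty$, the measures $\wh\mu_n$ converge weakly to the arcsine measure $\dd\theta/\pi$, and
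\begin{equation}\label{eq:szego}
z^np_n\to c_0(1-z)^{-\alpha-1/2}(1+z)^{-\beta-1/2},\qquad c_0=\sqrt{2^{\alpha+\beta}/\pi},
\end{equation}
locally uniformly in $\D$. With $\theta_0=0$ and $\theta_{n+1}=\pi$, we have $\theta_{k+1}-\theta_k\asymp1/N$ for $0\le k\le n$. Finally,
\begin{equation}\label{eq:nevai}
|p_n(\cos\theta)|\asymp N|\theta-\theta_k|\,W(\theta_k)^{-1/2},\qquad0\le\theta\le\pi,
\end{equation}
where $\theta_k$ is the point among $\theta_1,\dots,\theta_n$ nearest to $\theta$.

\section{Main results}

\subsection{The phase difference}\label{ss:phase}
\hfill\\

In $\HH$ define
\[
Z=2\pi s\wh Q+hQ^2\wh p,\qquad Y=z^{-N}Z,\qquad\rho=hQQ^*=hqq^* .
\]
The second term of $Z$ is chosen so that the oscillating factor $p^2$ drops out of $Z+Z^*$.

\begin{lem}\label{lem:Z}
We have
\begin{equation}\label{eq:Z}
Z^*+Z=2\rho\,\wh p,\qquad Z^*-Z=4\pi sS .
\end{equation}
Neither $Q$ nor $Z$ vanishes on $\Gamma$. If $\varphi(\theta)$ denotes an argument of $Z/Q=Y/q$ at $e^{i\theta}$, then
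\begin{align}
\operatorname{sign}\big(\wh p(x_k)p'(x_k)\big)&=-\operatorname{sign}\cos\varphi(\theta_k),\label{eq:sign}\\
p(y_j)^2&=\frac{\rho(e^{i\wh\theta_j})\cos^2\varphi(\wh\theta_j)}{\pi^2W(\wh\theta_j)}.\label{eq:py}
\end{align}
\end{lem}
\begin{proof}
By~\eqref{eq:jump} and $is=hw$,
\[
Z+Z^*=2\pi s(\wh Q-\wh Q^*)+h\wh p\,(Q-Q^*)^2+2\rho\,\wh p
=4\pi^2h\wh p\,p^2w^2-4\pi^2h\wh p\,p^2w^2+2\rho\,\wh p .
\]
Also $\rho=hQ(Q-2\pi i\,pw)=hQ^2+2\pi spQ$. Hence, by~\eqref{eq:second},
\[
Z^*-Z=2\rho\,\wh p-2Z=4\pi s(\wh p\,pQ-\wh Q)=4\pi sS .
\]

On $\Gamma$ we have $\im Q=\pi pw$, and $Q=-\lambda_kp'(x_k)\ne0$ at $x_k$. So $Q\neq0$ and $\rho=h|Q|^2>0$ on $\Gamma$. By~\eqref{eq:Z}, $\re Z=\rho\,\wh p$ and $\im Z=2\pi S\sin\theta$ there, and these have no common zeros.

At $x_k$ the value of $Q$ is real, so $\rho\,\wh p=Q\re(Z/Q)$, which gives~\eqref{eq:sign}. At $y_j$ the value of $Z$ is purely imaginary, so $|\pi pw|=|\im Q|=|Q||\cos\varphi|$. Since $hw^2=W$ on $\Gamma$, this is~\eqref{eq:py}.
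\end{proof}

In terms of the rescaled functions~\eqref{eq:rescaled}, the definition of $Z$ and the relations~\eqref{eq:Z} and~\eqref{eq:jump} read
\begin{align}
Y&=X+hq^2B,\label{eq:Y}\\
Y^*&=z^{2N}Y+2\pi(1-z^2)z^nS=2\rho B-z^{2N}Y,\label{eq:Ystar}\\
q^*&=z^{2N}q+\pi(1-z^2)P/h .\label{eq:qstar}
\end{align}

\subsection{Zero interlacing: general weights}\label{ss:interlacing}
\hfill\\

For $w\in\mathcal W_1$, the function $\arg h$ is bounded and harmonic in $z\in\HH$. Let $\eta(t)$ be its nontangential limit at $z=t$, which exists for almost every $t\in(-1,1)$.

\begin{thm}\label{thm:phase}
Let $w\in\mathcal W_1$. Then $Y$ and $q$ have no zeros in $\HH$, and they have continuous arguments with $|\arg Y|\le\pi$ and $|\arg q|\le\pi$. Moreover,
\begin{equation}\label{eq:uv}
\arg Y(e^{i\theta})=\int_{-1}^1u(t)K_\theta(t)\dd t,\qquad\arg q(e^{i\theta})=\int_{-1}^1v(t)K_\theta(t)\dd t,
\end{equation}
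where both $u(t)$ and $v(t)$ lie between $0$ and $\eta(t)$. If $w$ is even, then $u$ and $v$ are odd.
\end{thm}
\begin{proof}
Assume first that $h$, as a function of $z$, is analytic and zero-free on $\overline\HH\cup\{\infty\}$, with $|\arg h|<\pi$ there. Then $w$ is H\"older continuous on $[-1,1]$ and vanishes at $\pm1$, so $Q$ and $\wh Q$ are continuous on $\overline\D$. By~\eqref{eq:Y}--\eqref{eq:qstar}, $Y$ and $q$ are continuous on $\overline\HH\cup\{\infty\}$.

Fix $t\in[-1,1]$. Then $q(t)>0$ and $X(t)\ge0$; at the endpoints this follows from $pQ=\int(x-y)^{-1}\dd\wh\mu(y)$ and $s=0$. Suppose that $\eta=\eta(t)\ge0$. By~\eqref{eq:Y}, $Y(t)$ is a positive multiple of $e^{i\eta}$ plus a non-negative number. By~\eqref{eq:Ystar}, $Y^*(t)$ is a combination of $Y(t)$ and $1$ with non-negative coefficients, not both zero. By~\eqref{eq:qstar}, $q^*(t)$ is such a combination of $1$ and $e^{-i\eta}$. So none of these numbers is zero, and their principal arguments satisfy
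\begin{equation}\label{eq:order}
0\le\arg Y^*(t)\le\arg Y(t)\le\eta,\qquad0\le-\arg q^*(t)\le\eta .
\end{equation}
If $\eta\le0$, all these inequalities are reversed.

Since $Y(1/t)=\overline{Y^*(t)}$ and $q(1/t)=\overline{q^*(t)}$, both $Y$ and $q$ omit $(-\infty,0]$ on the whole boundary of $\HH$. By the argument principle they omit it in $\HH$ as well. Applying~\eqref{eq:poisson} to their principal arguments gives~\eqref{eq:uv} with
\[
u(t)=\arg Y(t)-\arg Y^*(t),\qquad v(t)=-\arg q^*(t).
\]
By~\eqref{eq:order} these lie between $0$ and $\eta(t)$. If $w$ is even, then $Y(-\bar z)=\overline{Y(z)}$ and $q(-\bar z)=\overline{q(z)}$, so $u$ and $v$ are odd.

For general $w\in\mathcal W_1$, regard $h$ as a function of
\[
\zeta=\frac{x}{1+\sqrt{1-x^2}}=i\,\frac{z-i}{z+i}\in\D,
\]
and put $h_r(\zeta)=h(r\zeta)$ for $0<r<1$. By the maximum principle $|\arg h|<\pi$ for $|\zeta|<1$, so the first part applies to $w_r=\sqrt{1-x^2}/h_r$. This weight is even if $w$ is. By~\eqref{eq:pick}, $w_r\lesssim(1-x^2)^{-1/2}$ uniformly in $r$. Hence $w_r\to w$ in $L^1$ as $r\to1$, and the corresponding functions $Y_r,q_r$ converge to $Y,q$ in $\D\cap\HH$.

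By Lemma~\ref{lem:Z} the limits are not identically zero. The functions $\log Y_r$ and $\log q_r$ have imaginary parts bounded by $\pi$, so by Vitali's theorem they converge locally uniformly in $\HH$ to branches of $\log Y$ and $\log q$. Finally, $\eta_r\to\eta$ boundedly almost everywhere, and we take for $u,v$ any weak-$*$ limit points of $u_r,v_r$.
\end{proof}

For $w\in\mathcal W_1$ we choose from now on the argument
\begin{equation}\label{eq:phi}
\varphi(\theta)=\int_{-1}^1\big(u(t)-v(t)\big)K_\theta(t)\dd t,\qquad|u(t)-v(t)|\le|\eta(t)| .
\end{equation}

\begin{thm}\label{thm:interlace}
If $w\in\mathcal W_1$, then the interlacing~\eqref{eq:interlace} holds for every $n\ge1$.
\end{thm}
\begin{proof}
By~\eqref{eq:phi} and~\eqref{eq:mass}, $|\varphi|\le\pi/2$. Equality at one point would force $u-v$ to be the constant $\pi$ or the constant $-\pi$ almost everywhere, and then $\cos\varphi\equiv0$. By~\eqref{eq:py}, $p$ would vanish at the $n+1$ points $y_j$, which is impossible.

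Thus $\cos\varphi>0$, and~\eqref{eq:sign} gives $(-1)^k\wh p(x_k)>0$ for $1\le k\le n$. Together with $\wh p(1)>0$ and $(-1)^{n+1}\wh p(-1)>0$, this proves~\eqref{eq:interlace}.
\end{proof}

\subsection{Mean convergence: general weights}\label{ss:mean}

\begin{thm}\label{thm:mean}
If $w\in\mathcal W_\kappa$ with $\kappa<1$, then~\eqref{eq:rate} holds for all $n\ge1$ and $f\in C[-1,1]$. In particular, $\wh L_nf\to f$ in $L^2(w\dd x)$.
\end{thm}
\begin{rem}
The Legendre weight corresponds to $\kappa=\frac12$. By Theorem~\ref{thm:jacobi} below, Theorem~\ref{thm:mean} is false for $\kappa=1$, and Theorem~\ref{thm:interlace} does not extend to any $\kappa>1$.
\end{rem}
\begin{proof}
By Theorem~\ref{thm:phase}, $|\varphi|\le\pi\kappa/2$ and $|\arg Y|\le\pi\kappa/2$ on $\Gamma$. Since $\rho\,\wh p=|Z|\cos(N\theta+\arg Y)$ on $\Gamma$, each of the $n+1$ disjoint intervals $|N\theta-(j+\frac12)\pi|\le\pi\kappa/2$ contains a zero of $\wh p(\cos\theta)$. Therefore
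\begin{equation}\label{eq:nodes}
\big|N\wh\theta_j-(j+\tfrac12)\pi\big|\le\tfrac{\pi\kappa}{2},\qquad0\le j\le n .
\end{equation}

We claim that, for $N\ge11$,
\begin{equation}\label{eq:cotes}
\wh\lambda_j\lesssim\rho(e^{i\wh\theta_j})/N .
\end{equation}
Replacing $x$ by $-x$ if necessary, assume $\wh\theta_j\le\pi/2$. Put $\delta=8/N\le\pi/4$ and $z=e^{-\delta+i(\wh\theta_j+\delta)}$. Integrating~\eqref{eq:pick} along the ray from $z$ to $1/\bar z$ gives
\[
\left|\frac{Z(z)}{Z^*(z)}\right|=|z|^{2N}\left|\frac{Y(z)}{Y(1/\bar z)}\right|\le\exp\left(-16+\frac{4\delta}{\sin(\wh\theta_j+\delta)}\right)\le e^{-2}.
\]
The function $G=sS/\wh p$ equals $g_\sigma$ for $\sigma=\sum_j\wh\lambda_j\delta_{y_j}$. So by~\eqref{eq:kernel} and~\eqref{eq:Z},
\[
N\wh\lambda_j\lesssim\frac{\wh\lambda_j}{2}\,\frac{1-|z|^2}{|e^{i\wh\theta_j}-z|^2}\le|G(z)|=\frac{|\rho(z)|}{2\pi}\left|\frac{Z^*(z)-Z(z)}{Z^*(z)+Z(z)}\right|\lesssim|\rho(z)| .
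\]
By~\eqref{eq:nodes}, the segment from $e^{i\wh\theta_j}$ to $z$ has length $\lesssim1/N$ and distance $\gtrsim1/N$ from the real line. Since $|\arg\rho|\le3\pi$, \eqref{eq:pick} gives $|\rho(z)|\lesssim\rho(e^{i\wh\theta_j})$. This proves~\eqref{eq:cotes}.

Now~\eqref{eq:py} and $\cos\varphi\ge\cos(\pi\kappa/2)$ give $\wh\lambda_j/p(y_j)^2\lesssim W(\wh\theta_j)/N$. With $T(\theta)=L_nf(\cos\theta)$, Lemma~\ref{lem:norm} yields
\[
\|\wh L_nf-L_nf\|_w^2\lesssim\frac1N\sum_{j=0}^nW(\wh\theta_j)\big(\|f\|_\infty^2+T(\wh\theta_j)^2\big)\lesssim\|f\|_\infty^2+\|L_nf\|_w^2\lesssim\|f\|_\infty^2 .
\]
Here we used Lemma~\ref{lem:MZ} with $\xi_j=\tau_j=\wh\theta_j$, which~\eqref{eq:nodes} allows. The finitely many operators with $N<11$ are defined by Theorem~\ref{thm:interlace}, so~\eqref{eq:rate} follows.
\end{proof}

\subsection{Jacobi weights: the exact ranges}\label{ss:jacobi}
\hfill\\

For the rest of the paper $w=(1-x)^\alpha(1+x)^\beta$ with $\alpha,\beta>-1$, and $a,b$ are as in~\eqref{eq:ab}.

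\begin{thm}\label{thm:jacobi}
The following holds for Jacobi weights.
\begin{itemize}
\item[i)] If $\alpha,\beta\in[-\frac12,\frac32]$, then~\eqref{eq:interlace} holds for every $n$. Otherwise it fails for all sufficiently large $n$.
\item[ii)] If $\alpha,\beta\in(-\frac12,\frac32]$, then $\sup_nM_n<\infty$. Otherwise $M_n\to\infty$.
\item[iii)] If $\alpha,\beta\in(-\frac12,\frac32]$, then~\eqref{eq:rate} and~\eqref{eq:mean} hold. Otherwise $\|\wh L_n\|\to\infty$ and~\eqref{eq:mean} fails, except possibly when
\begin{equation}\label{eq:island}
\min(\alpha,\beta)<-\tfrac12\quad\text{and}\quad\max(\alpha,\beta)\ge\tfrac32 .
\end{equation}
\end{itemize}
\end{thm}

The proof is given in Sections~\ref{ss:suff} and~\ref{ss:nec}, after two lemmas on the limit $n\to\infty$.

\subsection{Jacobi weights: the large degree limit}\label{ss:limit}
\hfill\\

We now attach the index $n$ to $P,B,q,X,Y,\rho,\varphi$ and use $B,X,Y$ for limits.

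\begin{lem}\label{lem:limit}
Locally uniformly in $\HH$,
\begin{equation}\label{eq:qlimit}
q_n\to\frac2{c_0}(1-z)^{-a}(1+z)^{-b},\qquad\rho_n\to2\pi .
\end{equation}
Every infinite sequence of indices has a subsequence along which $B_n\to B$ and $X_n\to X$ locally uniformly in $\D$, and $Y_n\to Y$ locally uniformly in $\HH$. The limits have the following properties.
\begin{itemize}
\item[a)] $B$ has no zeros in $\D$, and the means of $|\log|B||$ over the circles $|z|=r<1$ are bounded.
\item[b)] $Y=X+2\pi e^{i\pi a}z^{-a-b}B$ and $Y^*=4\pi B$ in $\D\cap\HH$.
\item[c)] $|B(z)|+|X(z)|\lesssim(1-|z|)^{-1/2}$ in $\D$, and $B(t)\gtrsim(1-|t|)^{1/2}$ on $(-1,1)$.
\item[d)] The function
\[
F(z)=B(z)(1-z)^{\alpha-1/2}(1+z)^{\beta-1/2}
\]
is analytic and non-zero on $\Gamma$, and $\cos\varphi_n\to\re F/|F|$ locally uniformly on $\Gamma$.
\end{itemize}
\end{lem}
\begin{proof}
The functions $\log|P_n|$ and $\log|B_n|$ are the Poisson integrals of $\log|p(\cos\theta)|$ and $\log|\wh p(\cos\theta)|$. Their values at $0$ are bounded below. Indeed, $P_n(0)\to c_0$, and $B_n(0)\ge\frac12$ because the Chebyshev polynomial $T_N$ has norm at most $1$ in $L^2(\wh\mu)$. Moreover,
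\[
2\log^+|p|\le p^2W+|\log W|,\qquad2\log^+|\wh p|\le\wh p^{\,2}p^2W+|\log(p^2W)|,
\]
and both $p^2W$ and $\wh p^{\,2}p^2W$ have integral $1$ over $(0,\pi)$. Hence first $|\log|P_n||$ and then $|\log|B_n||$ have circular means bounded uniformly in $n$ and $r$.

By~\eqref{eq:cara} and~\eqref{eq:rescaled}, $\log^+|q_n|$ and $\log^+|X_n|$ are then bounded in $L^1(\D)$. By~\eqref{eq:Y}--\eqref{eq:qstar}, using the last expression in~\eqref{eq:Ystar}, $\log^+|q_n|$ and $\log^+|Y_n|$ are bounded in $L^1_{\mathrm{loc}}(\HH)$. These functions are subharmonic, so $q_n$ and $Y_n$ are locally bounded in $\HH$, as are $B_n$ and $X_n$ in $\D$. This gives the convergent subsequences and a).

The limit of $q_n$ in $\D$ follows from~\eqref{eq:szego} and $g_{\wh\mu_n}\to1$, and it extends to $\HH$ by Vitali's theorem. Since
\[
h=e^{i\pi a}(1-z)^{2a}(1+z)^{2b}(2z)^{-a-b},
\]
we get $hq_n^2\to2\pi e^{i\pi a}z^{-a-b}$ and $\rho_n\to2\pi$. Letting $n\to\infty$ in~\eqref{eq:Y} and~\eqref{eq:Ystar} proves b).

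For c), the polynomial $p\wh p$ has degree $2n+1$ and $\|p\wh p\|_w=1$, so $|p\wh p|^2\le\sum_{k=0}^{2n+1}|p_k|^2$. By~\eqref{eq:szego} this gives $|B|^2\le(1-|z|^2)^{-1}$. Next, orthogonality gives
\[
X_n=\frac{2\pi}{z^NT_N(x)}\int\wh p(y)T_N(y)\frac{s}{x-y}\dd\wh\mu_n(y),\qquad z^NT_N(x)=\frac{1+z^{2N}}2 .
\]
The Cauchy--Schwarz inequality, the weak convergence of $\wh\mu_n$, and~\eqref{eq:kernel} yield
\[
|X|^2\le16\pi^2\,\frac{1+|z|^2}{1-|z|^2}.
\]

For the lower bound let $z=t\in(-1,1)\setminus\{0\}$, so that $s/(x-y)>0$ for $y\in[-1,1]$. By~\eqref{eq:second}, $s\wh Q/\wh p$ is the error of the Gauss rule for $\wh\mu_n$ applied to $s/(x-y)$. This function of $y$ differs from $T_N(y)^2T_N(x)^{-2}s/(x-y)$ by a polynomial of degree $2N-1$, so the two have the same error. The latter function is non-negative, so its error is at most its integral. Thus $s\wh Q/\wh p\le4t^{2N}g_{\wh\mu_n}(t)$, and in the limit $X(t)\le8\pi B(t)$. On the other hand, \eqref{eq:cara} and~\eqref{eq:rescaled} give
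\begin{equation}\label{eq:XB}
|X(z)B(z)|\ge2\pi\,\frac{1-|z|}{1+|z|},\qquad z\in\D .
\end{equation}
Hence $B(t)^2\gtrsim1-|t|$, which completes c).

By b), $B$ and $X$ continue analytically across $\Gamma$, and $Y=4\pi\bar B$ on $\Gamma$. A zero of $B$ on $\Gamma$ would be a zero of $Y$ and therefore of $X$. It would be a multiple zero of $XB$, contrary to~\eqref{eq:XB}. So $F\neq0$ on $\Gamma$, and there $Y_n/q_n$ tends to $\bar F$ times a positive function. This proves d).
\end{proof}

The next lemma is where the thresholds $-\frac12$ and $\frac32$ enter.

\begin{lem}\label{lem:edge}
Let $F$ be as in Lemma~\ref{lem:limit}. As $t\uparrow1$,
\[
\frac{F(t)}{1-t}\to\begin{cases}0,&\alpha>\frac32,\\ \infty,&\alpha<\frac32,\end{cases}
\qquad\qquad
(1-t)F(t)\to\begin{cases}0,&\alpha>-\frac12,\\ \infty,&\alpha<-\frac12.\end{cases}
\]
If $\alpha=-\frac12$, then $F$ has a simple pole at $1$. The same statements hold for $F(-z)$ with $\beta$ in place of $\alpha$.
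\end{lem}
\begin{proof}
By Lemma~\ref{lem:limit} b), $Y(z)=4\pi B(1/z)$ is real for $z>1$, while
\[
\im Y(t)=2\pi\cos(\pi\alpha)\,t^{-a-b}B(t),\qquad0<t<1 .
\]
Extend $Y$ by Schwarz reflection to the disc $|z-1|<\frac12$ slit along $(\frac12,1]$. By c), $|Y|\lesssim|1-|z||^{-1/2}$ there, so the area integral of $|Y|$ over $|z-1|<\varepsilon$ is $O(\varepsilon^{3/2})$. Hence the integrals of $|Y|$ over suitable circles shrinking to $1$ tend to zero. Cauchy's formula in the slit disc gives
\begin{equation}\label{eq:cauchy}
Y(z)=H(z)-2\cos(\pi\alpha)\int_{1/2}^1\frac{t^{-a-b}B(t)}{z-t}\dd t,
\end{equation}
where $H$ is analytic in $|z-1|<\frac12$. For $z>1$ the integral is positive and decreasing.

If $\cos\pi\alpha\ge0$, then~\eqref{eq:cauchy} shows that $B(t)$ is bounded above as $t\uparrow1$.

If $\cos\pi\alpha\le0$, then~\eqref{eq:cauchy} shows that $Y(z)$ has a limit in $[0,\infty]$ as $z\downarrow1$. Were this limit zero, we would have $Y(z)\le H(z)-H(1)=O(z-1)$, contrary to the lower bound in c). So in this case $B(t)$ is bounded away from zero as $t\uparrow1$.

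Now $F(t)\asymp B(t)(1-t)^{\alpha-1/2}$ for $0\le t<1$. The bounds in c) give the limit of $F(t)/(1-t)$ for $\alpha>2$ and for $\alpha<1$, and that of $(1-t)F(t)$ for $\alpha>0$. The remaining ranges are $(\frac32,2]$ and $(-\frac12,0]$, where $\cos\pi\alpha>0$ and $B$ is bounded above, and $[1,\frac32)$ and $(-1,-\frac12)$, where $\cos\pi\alpha<0$ and $B$ is bounded away from zero.

If $\alpha=-\frac12$, then $Y=H$. So $B$ is analytic at $1$ with $B(1)>0$, and $F$ has a simple pole. The statements about $\beta$ follow by the reflection $x\mapsto-x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jacobi}: sufficiency}\label{ss:suff}
\hfill\\

If $\alpha,\beta\in[-\frac12,\frac32]$, then $w\in\mathcal W_1$, and Theorem~\ref{thm:interlace} gives~\eqref{eq:interlace}. Assume now that $\alpha,\beta\in(-\frac12,\frac32]$. Then $W$ is bounded. Each $M_n$ and each $\|\wh L_n\|$ is finite, so we may take $n$ large.

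\smallskip
\emph{Step 1: $\cos^2\varphi_n\gtrsim W$.} Here $\eta=\pi a$ on $(0,1)$ and $\eta=-\pi b$ on $(-1,0)$. By~\eqref{eq:phi} and~\eqref{eq:mass},
\[
\frac\pi2-|\varphi_n(\theta)|\ge\frac{(1-|a|)(\pi-\theta)+(1-|b|)\theta}{2}.
\]
If $\alpha,\beta<\frac32$, the right-hand side is $\gtrsim1$. If $\beta<\alpha=\frac32$, it is $\gtrsim\theta$, while $W\lesssim\theta^4$; the case $\alpha<\beta=\frac32$ is symmetric. If $\alpha=\beta=\frac32$, then $u-v$ is odd, so
\[
|\varphi_n(\theta)|\le\pi\int_0^1|K_\theta(t)-K_\theta(-t)|\dd t=\left|\frac\pi2-\theta\right| .
\]
Then $\cos\varphi_n\ge\sin\theta$, while $W=\sin^4\theta$.

\smallskip
\emph{Step 2: $\rho_n\gtrsim1$ for $\theta\in J=[\theta_1/2,(\pi+\theta_n)/2]$.} The function $Q/w$ solves the Jacobi differential equation~\cite[Sect.~4.61]{Sz}. So by~\cite[(4.24.2)]{Sz}, the function $U(\theta)=\sqrt h\,Q=e^{iN\theta}\sqrt h\,q_n$ on $\Gamma$ satisfies
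\[
U''+(\nu^2+V)U=0,\qquad\nu=n+\frac{\alpha+\beta+1}2,\qquad V=\frac{\frac14-\alpha^2}{4\sin^2\frac\theta2}+\frac{\frac14-\beta^2}{4\cos^2\frac\theta2}.
\]
The Wronskian $\im(U'\bar U)$ is constant, and $E=|U'|^2+\nu^2|U|^2$ satisfies $|E'|\le|V|E/\nu$. At $\theta=\pi/2$, \eqref{eq:qlimit} gives $\im(U'\bar U)\asymp N$ and $E\asymp N^2$. Since $\sin\theta\gtrsim1/N$ on $J$, we have $\int_J|V|\lesssim N$, so $E\lesssim N^2$ on $J$. Therefore
\[
\rho_n=|U|^2\ge\frac{(\im(U'\bar U))^2}{E}\gtrsim1\qquad\text{on }J .
\]

\smallskip
\emph{Step 3: $M_n\lesssim1$.} If $\wh\theta_j\in J$, then $p(y_j)^2\gtrsim1$ by~\eqref{eq:py} and Steps 1 and 2. Otherwise $\wh\theta_j$ has distance $\gtrsim1/N$ from $\theta_1,\dots,\theta_n$, and~\eqref{eq:nevai} gives the same bound.

\smallskip
\emph{Step 4: mean convergence.} By~\eqref{eq:nevai}, $p^2W\lesssim1$. Recall that $\wh\lambda_j$ is the minimum of $\int r^2\dd\wh\mu$ over $\deg r\le n$, $r(y_j)=1$. Comparison with the arcsine measure thus gives $\wh\lambda_j\lesssim1/N$.

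Let $\tau_j$ be the point among $\theta_1,\dots,\theta_n$ nearest to $\wh\theta_j$. By interlacing, each $\theta_k$ occurs at most twice among the $\tau_j$. With $T(\theta)=L_nf(\cos\theta)$ we have $T(\tau_j)=f(\cos\tau_j)$, so
\[
|f(y_j)-L_nf(y_j)|\le2\|f\|_\infty+|\wh\theta_j-\tau_j|\,|T'(\xi_j)|
\]
for some $\xi_j$ between $\wh\theta_j$ and $\tau_j$. By~\eqref{eq:norm}, \eqref{eq:nevai} and Lemma~\ref{lem:MZ},
\[
\|\wh L_nf-L_nf\|_w^2\lesssim M_n\|f\|_\infty^2+\frac1{N^3}\sum_{j=0}^nW(\tau_j)T'(\xi_j)^2\lesssim\|f\|_\infty^2+\|L_nf\|_w^2\lesssim\|f\|_\infty^2 .
\]
This proves~\eqref{eq:rate}. \qed

\subsection{Proof of Theorem~\ref{thm:jacobi}: necessity}\label{ss:nec}
\hfill\\

{\it i)} Suppose that~\eqref{eq:interlace} holds for infinitely many $n$, and pass to a subsequence as in Lemma~\ref{lem:limit}. For $x>1$, interlacing gives
\[
x-1\le\frac{\prod_{j=0}^n(x-y_j)}{\prod_{k=1}^n(x-x_k)}\le x+1 .
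\]
At $z=t\in(0,1)$ the middle term equals $B_n(t)P_n(0)/(2tB_n(0)P_n(t))$, and $2t(x\pm1)=(1\pm t)^2$. By~\eqref{eq:szego} we obtain in the limit
\[
\frac{1-t}{1+t}\le\frac{F(t)}{F(0)}\le\frac{1+t}{1-t}.
\]
Lemma~\ref{lem:edge} forces $\alpha\in[-\frac12,\frac32]$, and by symmetry the same holds for $\beta$.

\smallskip
{\it iii)} We prove the stronger statement that $\Lambda_n\to\infty$, unless $\alpha,\beta\in(-\frac12,\frac32]$ or~\eqref{eq:island} holds. By Lemma~\ref{lem:norm} this suffices.

Suppose that $\Lambda_n$ is bounded along a subsequence, which we refine as in Lemma~\ref{lem:limit}. The measure $\sum_j\wh\lambda_j\delta_{y_j}$ has the same moments as $\wh\mu_n$ up to order $2n+1$, so it also tends weakly to $\dd\theta/\pi$. Insert~\eqref{eq:py} into~\eqref{eq:Lambda}, replace $\cos^2\varphi_n$ by $\cos^2\varphi_n+\varepsilon$, and keep only the terms with $\varepsilon\le\wh\theta_j\le\pi-\varepsilon$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives
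\begin{equation}\label{eq:fatou}
\frac12\int_0^\pi\frac{|F(e^{i\theta})|^2}{(\re F(e^{i\theta}))^2}\,W(\theta)\dd\theta\le\liminf\Lambda_n<\infty .
\end{equation}

If $\alpha=-\frac12$, then $F$ has a simple pole with real residue at $1$. Near $\theta=0$ we then have $|F|\asymp1/\theta$, $\re F=O(1)$ and $W\asymp1$, contrary to~\eqref{eq:fatou}. So $\alpha\ne-\frac12$, and likewise $\beta\neq-\frac12$.

Since $F$ is analytic and non-zero on $\Gamma$, \eqref{eq:fatou} also shows that $\re F$ has no zeros on $\Gamma$. Take the branch of $\arg F$ that vanishes on $(-1,1)$. Then $|\arg F-m\pi|<\pi/2$ on $\Gamma$ for some integer $m$. Consequently
\[
C(z)=\Big(\frac{1-z}{1+z}\Big)^{2m}\frac{F(z)}{F(0)}
\]
satisfies $|\arg C|<\pi/2$ on the unit circle minus $\pm1$.

By Lemma~\ref{lem:limit} a) and Kolmogorov's theorem, $\log C$ belongs to the Hardy space $H^{1/2}$. Its boundary values are integrable, so $\log C\in H^1$ by Smirnov's theorem (see~\cite[Thms 4.2 and 2.11]{Dur}). Thus $\arg C$ is the Poisson integral of its boundary values, $\re C>0$ in $\D$, and $C$ satisfies~\eqref{eq:cara}. We now apply Lemma~\ref{lem:edge}.
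\begin{itemize}
\item If $m=0$, then $1-|t|\lesssim F(t)\lesssim(1-|t|)^{-1}$, so $\alpha,\beta\in(-\frac12,\frac32]$.
\item If $m\ge1$, then $F(t)\gtrsim(1-t)^{-1}$ near $1$ and $F(t)\lesssim1+t$ near $-1$. So $\alpha<-\frac12$ and $\beta\ge\frac32$, and~\eqref{eq:island} holds.
\item If $m\le-1$, the same holds with $\alpha$ and $\beta$ interchanged.
\end{itemize}

\smallskip
{\it ii)} If $\min(\alpha,\beta)\ge-\frac12$, the claim follows from $M_n\ge\Lambda_n$ and the statement just proved. Suppose then that, say, $\alpha<-\frac12$, and fix a small $\varepsilon>0$. By the weak convergence above, for all large $n$ some $\wh\theta_j$ lies in $(\varepsilon,2\varepsilon)$. By~\eqref{eq:py} and~\eqref{eq:qlimit}, $p(y_j)^2\lesssim1/W(\wh\theta_j)$ at that node. Hence $\liminf M_n\gtrsim\varepsilon^{2\alpha+1}$. Since $2\alpha+1<0$ and $\varepsilon$ is arbitrary, $M_n\to\infty$. \qed

\end{document}
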